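\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,booktabs,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\topic}[1]{\vspace{5pt}\noindent{\bf #1:}}
\newenvironment{example}{\par\vspace{4pt}\small\noindent{\bf Example:} }{\hfill$\square$\par\vspace{4pt}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\Fill}{\mathsf{Fill}}

\begin{document}

\title{A Simple Proof of Optimal In-Place Suffix Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The suffix array lists the suffixes of a string in lexicographic order. Li, Li and Huo proved that it can be built in linear time with $O(1)$ words beyond the input and the output, even when the input is a read-only string of length $n$ over an integer alphabet of size $O(n)$. We give a new proof of this theorem, with two advantages.
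\begin{enumerate}
\item It is short and self-contained. Its only subroutines are radix sort, insertion sort and the textbook linear-space suffix sorting algorithm, all used unmodified. It needs no suffix types, reserved symbols, succinct data structures or linear-time in-place merging.
\item It covers every integer alphabet of size $n^{O(1)}$. The model is unchanged: the algorithm is deterministic, the input is read-only, and an output cell has exactly $\lceil\log n\rceil$ bits.
\end{enumerate}
\end{abstract}

\section{Introduction}

Manber and Myers~\cite{MM} proposed the suffix array in 1990 as a text index smaller than the suffix tree, and showed how to build it in $O(n\log n)$ time. Three linear-time constructions for integer alphabets followed in 2003~\cite{KS,KSPP,KA}. Each needs a linear amount of auxiliary memory, which gives back part of the saving. In ICALP 2007, Franceschini and Muthukrishnan~\cite{FM} reduced the auxiliary memory to a constant at the price of $O(n\log n)$ time, and asked whether linear time is possible for integer alphabets. Li, Li and Huo~\cite{LLH} answered yes in 2016. This paper gives an elementary proof of their result.

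\subsection{Problem Setting}

\topic{Problem} The input is a read-only string $T[0\ldots n-1]$ with characters in $[1,|\Sigma|]$, each readable in constant time. We are given a readable and writable array $A[0\ldots n-1]$, which must contain the suffix array of $T$ when the algorithm stops.

We use the model of~\cite{LLH}. Each cell of $A$ is one \emph{word} of $w=\lceil\log_2 n\rceil$ bits, so there may be no spare bit and no unused value. The usual arithmetic and bitwise operations on words take constant time. All memory other than $T$ and $A$, including any recursion stack, counts as \emph{workspace}. An algorithm is \emph{in-place} if its workspace is $O(1)$ words.

\subsection{Related Work and Our Contributions}

\begin{table}[t]
\caption{Suffix sorting for a read-only string}
\label{tab}
\vspace{1mm}
\centering
\begin{tabular}{cccc}
\toprule
Time & Workspace (words) & Alphabet & Algorithms\\
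\midrule
$O(n)$ & $O(n)$ & integer & \cite{KS,KSPP,KA}\\
$O(vn)$ & $O(n/\sqrt v)$, \ $v\le\sqrt n$ & integer & \cite{KSB}\\
$O(n)$ & $|\Sigma|+O(1)$ & integer & \cite{Nong}\\
$O(n\log n)$ & $O(1)$ & comparisons only & \cite{FM}\\
$O(n)$ & $O(1)$ & $|\Sigma|\le n$, every character occurs & \cite{Goto}\\
$O(n)$ & $O(1)$ & $|\Sigma|=O(n)$ & \cite{LLH}\\
$O(n)$ & $O(1)$ & $|\Sigma|=n^{O(1)}$ & This paper\\
\bottomrule
\end{tabular}
\end{table}

We know of two earlier linear-time in-place algorithms (see Table~\ref{tab}). Both start from induced sorting~\cite{KA,NZC} and redesign its steps so that they run inside the output array.

Li, Li and Huo~\cite{LLH} keep counters inside the buckets with the help of five special symbols. They locate buckets with a succinct constant-time select structure, and switch to binary search when that structure has to be overwritten. They also use stable linear-time in-place merging~\cite{SS}. Goto~\cite{Goto} independently found an algorithm that avoids the select structure. It still relies on stable in-place merging, and for read-only input it requires every character of the alphabet to occur in $T$.

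We prove the following statement without any of these tools. Its case $|\Sigma|=O(n)$ is the main theorem of~\cite{LLH}.

\begin{theorem}[Main Theorem]\label{thm:main}
The suffix array of a read-only string of length $n$ over an integer alphabet of size $n^{O(1)}$ can be computed deterministically in $O(n)$ time with $O(1)$ words of workspace.
\end{theorem}

Our aim is a simple proof. The constant in the running time is large, and we make no claim about practical speed.

\subsection{Difficulties and Our Approach}

\subsubsection{Difficulties}
At the start, the empty output array offers plenty of scratch memory. Two things stand in the way of using it. First, an ordinary suffix sorter needs several times $n$ words. Second, the scratch memory disappears as the answer is written, so the last cells must be filled with almost none.

\subsubsection{Our Approach}
For the first difficulty, we split the positions into residue classes modulo a large constant. Any \emph{two} classes are small enough to be sorted together by an ordinary algorithm. The rank of a suffix is the sum, over all classes, of the number of smaller suffixes in that class, so sorting all pairs of classes reveals every rank. We have no room to keep all this information. We keep the odd entries of the suffix array and the \emph{lowest bit} of every entry. These bits are part of the answer, so they cost no space, and they mark the cells that are still empty.

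What remains is a stable sort of the even positions by a single character. For the second difficulty, we distribute these positions by the leading digit of that character, but \emph{leave the three largest groups unwritten}. Their cells supply the counters and the two arrays with which radix sort finishes all other groups. We then recurse on the three postponed groups. A character has a constant number of digits, so there are only a constant number of calls.

Several ingredients are borrowed. The reduction that sorts two residue classes is due to K\"arkk\"ainen and Sanders~\cite{KS}, and large moduli are used to save space in~\cite{BK,KSB}. Ranking by counting smaller suffixes one part of the text at a time is familiar from external-memory constructions (see~\cite{FGM}). Deriving the order of one parity class from the other goes back to Farach~\cite{Farach}. Representing a suffix array by its parity bits and its entries of one parity is the first step of the compressed suffix array of Grossi and Vitter~\cite{GV}. Finally, using a postponed part of an array as a buffer is a standard device of in-place algorithms~\cite{Kronrod,FMP}, and appears in~\cite{LLH} as well. Our contribution is the way these ideas are combined.

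\topic{Organization} Section~\ref{sec:pre} fixes notation and recalls the standard tools. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

A \emph{position} is an integer in $[0,n-1]$. We write $\suf(i)=T[i\ldots n-1]$, and $\suf(n)$ is the empty string. In lexicographic order a proper prefix comes first. Equivalently, we compare suffixes after setting $T[i]=0$ for all $i\ge n$. (If the input ends with a sentinel $0$, as in~\cite{LLH}, add $1$ to every character as it is read.)

\begin{definition}
The suffix array $\SA$ is the permutation of the positions with $\suf(\SA[0])<\dots<\suf(\SA[n-1])$. A list of positions is in \emph{suffix order} if it is a subsequence of $\SA$.
\end{definition}

Throughout, $\SA$ denotes the correct answer and $A$ denotes the memory. Let $b$ be the least power of two with $b^4\ge n$, and let $d$ be the least integer with $b^d>|\Sigma|$. Then
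\[
b=\Theta(n^{1/4})\qquad\text{and}\qquad d=O(1),
\]
and a character is a number with $d$ digits in base $b$. We assume that $n$ exceeds a sufficiently large constant. Shorter inputs are handled by insertion sort with direct comparison of suffixes.

\begin{lemma}[Radix sort, {\cite[Ch.~8]{CLRS}}]\label{lem:radix}
Suppose that each of $m$ items has a key of $k$ digits in base $b$, and that any digit can be computed from the item in constant time. An array of these items can be stably sorted in $O(k(m+b))$ time, using a second array of $m$ items, $b$ counters with values in $[0,m]$, and $O(1)$ further words.
\end{lemma}

Our items will be positions. Their keys are read from $T$ and take no space.

\begin{lemma}[\cite{KS}]\label{lem:ks}
The suffix array of a string of length $m$ over $[1,m]$ can be computed deterministically in $O(m)$ time using $O(m)$ words of $O(\log m)$ bits.
\end{lemma}

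For completeness, Appendix~\ref{app:ks} recalls the short proof. It rests on the following reduction, which we also use directly.

\topic{The reduced string of two classes}
Fix a modulus $v\ge2$. For $0\le x<v$, the \emph{class} $C_x$ consists of the positions congruent to $x$ modulo $v$. The \emph{block} at position $i$ is $B_i=T[i\ldots i+v]$, of length $v+1$. Given $x$ and $y$, the \emph{name} of $i\in C_x\cup C_y$ is the lexicographic rank, counted from $1$, of $B_i$ among the distinct blocks at $C_x\cup C_y$. The \emph{reduced string} $U$ lists the names of $C_x$ by increasing position and then, if $y\ne x$, those of $C_y$.

\begin{lemma}[cf.~\cite{KS}]\label{lem:reduce}
The suffixes of $U$ are ordered in the same way as the corresponding suffixes of $T$.
\end{lemma}
\begin{proof}
If $i$ is the last position of its class, then $B_i$ contains a zero, and its first zero is at offset $n-i$. Hence no other position has the same block.

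Take distinct $i,j\in C_x\cup C_y$ and compare $B_{i+tv}$ with $B_{j+tv}$ for $t=0,1,\ldots$\,. As long as the two blocks are equal, neither position is last in its class. So we meet a pair of different blocks before leaving either class. The first such pair decides both the comparison in $T$ and the comparison in $U$.
\end{proof}

\section{Suffix Sorting for Read-only Integer Alphabets}\label{sec:main}

\subsection{Framework}\label{sec:frame}

We split each cell of $A$ into its lowest bit, the \emph{tag}, and its other $w-1$ bits, the \emph{field}. Either part can be written without changing the other. A position $i$ of known parity is stored in a field as $\lfloor i/2\rfloor$. If the tag of that cell is $i\bmod 2$, the cell as a whole then holds $i$. Since $2(w-1)\ge w+1$, two fields can hold any word or any integer in $[0,n]$. Thus $2s$ consecutive unused fields serve as $s$ words of ordinary memory, with constant overhead per access.

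\begin{definition}
Cell $k$ is \emph{odd} or \emph{even} according to the parity of $\SA[k]$, and it is \emph{final} if $A[k]=\SA[k]$. The array is \emph{ready} if every odd cell is final and every even cell has tag $0$.
\end{definition}

The algorithm has two steps.
\begin{enumerate}
\item (Section~\ref{sec:odd}) Place the odd suffixes and all tags, making $A$ ready.
\item (Section~\ref{sec:even}) Fill the even cells. The tags never change during this step.
\end{enumerate}

\topic{Packing}
The even cells of a ready array are scattered, but their space is easy to gather. Let $I$ be an interval of cells, of which $r$ are even. To \emph{pack} $I$, scan it from left to right and copy the fields of its odd cells, in order, into its first $|I|-r$ fields. The tags stay where they are. The last $r$ fields of $I$ are now \emph{free} for any use.

To \emph{unpack} $I$, scan its tags from right to left and copy the $|I|-r$ stored fields, last one first, back to the cells with tag $1$. Packing moves fields only to the left and unpacking only to the right, so neither overwrites a field that has yet to be copied. Both take $O(|I|)$ time and $O(1)$ workspace. After unpacking, $A$ is ready again, and only the fields of the even cells of $I$ may have changed.

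\begin{example}
Let $T=21441441331$, which encodes \texttt{mississippi}. The last two rows show the positions stored in the fields of a ready array, before and after the whole array is packed. A dot stands for arbitrary content.
\[
\begin{array}{lccccccccccc}
\mathsf{Index} &0&1&2&3&4&5&6&7&8&9&10\\
T              &2&1&4&4&1&4&4&1&3&3&1\\
\SA            &10&7&4&1&0&9&8&6&3&5&2\\
\mathsf{Tag}   &0&1&0&1&0&1&0&0&1&1&0\\
\mathsf{Ready} &\cdot&7&\cdot&1&\cdot&9&\cdot&\cdot&3&5&\cdot\\
\mathsf{Packed}&7&1&9&3&5&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\end{example}

\subsection{Place the odd suffixes and all tags}\label{sec:odd}

We first check that two classes can be sorted in little space.

\begin{lemma}\label{lem:pair}
There is an absolute constant $c$ such that the following holds for every fixed $v\ge2$ and all sufficiently large $n$. For any $x$ and $y$, the set $C_x\cup C_y$ can be listed in suffix order in $O(n)$ time using at most $cn/v$ words, including the list itself.
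\end{lemma}
\begin{proof}
Let $m=|C_x\cup C_y|\le 4n/v$. Radix sort these positions by their blocks, which are keys of $(v+1)d=O(1)$ digits. Assign the names by comparing neighbors in the sorted list, and write down $U$. Position $i$ corresponds to index $\lfloor i/v\rfloor$ of $U$ if $i\in C_x$, and to index $|C_x|+\lfloor i/v\rfloor$ otherwise. Apply Lemma~\ref{lem:ks} to $U$ and translate the indices back to positions. By Lemma~\ref{lem:reduce}, the result is in suffix order.

The time is $O(n)$. Blocks are never copied, so the space is $O(m+b)$ words, with a constant independent of $v$ and $d$. Finally, $b\le n/v$ for large $n$.
\end{proof}

Fix an \emph{even} constant $v\ge5(c+4)$, so that the odd positions are exactly those in the classes $C_y$ with $y$ odd. We use the last $\lceil n/2\rceil$ fields of $A$ as scratch memory, which provides at least $n/5$ words. For each $x=0,\ldots,v-1$ in turn, do the following.
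\begin{enumerate}
\item For every $i\in C_x$, set two counters $R(i)$ and $R'(i)$ to zero.
\item For each $y=0,\ldots,v-1$, list $C_x\cup C_y$ in suffix order by Lemma~\ref{lem:pair}. Scan the list, maintaining the number $s$ of members of $C_y$ strictly before the current entry. At each $i\in C_x$, add $s$ to $R(i)$, and if $y$ is odd, also add $s$ to $R'(i)$.
\item For every $i\in C_x$, set the tag of cell $R(i)$ to $i\bmod2$. If $i$ is odd, also store $i$ in the field of cell $R'(i)$.
\end{enumerate}
When all classes have been processed, unpack the whole array.

\begin{lemma}\label{lem:ready}
This procedure makes $A$ ready in $O(n)$ time with $O(1)$ workspace.
\end{lemma}
\begin{proof}
The counters occupy $2|C_x|\le4n/v$ words. Together with the memory for Lemma~\ref{lem:pair}, this is at most $(c+4)n/v\le n/5$ words, so everything fits in the scratch memory. There are $v^2=O(1)$ calls to Lemma~\ref{lem:pair}, so the time is $O(n)$.

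The classes partition the positions. Hence, after item~2, $R(i)$ is the number of positions $j$ with $\suf(j)<\suf(i)$, and $R'(i)$ is the number of odd such $j$. In particular $\SA[R(i)]=i$, so every tag is set correctly. The odd positions are stored in suffix order in the first $\lfloor n/2\rfloor$ fields. These fields and the tags are disjoint from the scratch memory. The outcome is therefore the packed form of a ready array, and unpacking it finishes the job.
\end{proof}

\subsection{Fill the even cells}\label{sec:even}

Let $Q$ be the list of the even positions $i$ in increasing order of $\suf(i+1)$. We never store all of $Q$, because it can be read off a ready array. First report $n-1$ if it is even. Then scan the odd cells from left to right, and report $j-1$ for each position $j$ found there. This takes $O(n)$ time and $O(1)$ workspace. It also works while a constant number of disjoint intervals are packed: on reaching such an interval, read its odd positions from its initial fields.

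For an interval $K$ of characters, the \emph{bucket} $A_K$ is the interval of cells $k$ with $T[\SA[k]]\in K$. Let $Q_K$ be the sublist of $Q$ formed by the positions $i$ with $T[i]\in K$. Its length $r(K)$ is the number of even cells of $A_K$. One scan of $T$ gives $r(K)$ and the endpoints of $A_K$, since the bucket starts at cell $|\{i<n:T[i]<\min K\}|$ and has $|\{i<n:T[i]\in K\}|$ cells.

\begin{lemma}\label{lem:stable}
Stably sorting $Q_K$ by the key $T[i]$ gives the final contents of the even cells of $A_K$, from left to right.
\end{lemma}
\begin{proof}
The stable sort orders these positions by the pair $(T[i],\suf(i+1))$, which is suffix order.
\end{proof}

\begin{example}
In the example above, $Q=(10,6,0,8,2,4)$, with keys $(1,4,2,3,4,1)$. Stable sorting gives $(10,4,0,8,6,2)$, the even entries of $\SA$.
\end{example}

A \emph{range of height $t$} is an interval of characters of the form $[ab^t,(a+1)b^t)$, where $a\ge0$ is an integer. For $t\ge1$ it splits into $b$ ranges of height $t-1$, its \emph{children}. The child containing a given character is determined by one digit of that character. We now describe a procedure $\Fill(K)$ that takes a ready array and a range $K$, and makes $A_K$ final. It uses the first of the following cases that applies.

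\topic{Case 1. $K$ is a single character}
Enumerate $Q_K$ and write it into the even cells of $A_K$ from left to right.

\topic{Case 2. $r(K)\le6b^2$}
Pack $A_K$, write $Q_K$ into its $r(K)$ free fields, and sort it there by $T[i]$ with stable insertion sort. The fields of $A_K$ now hold a list $D$ followed by a list $E$, where $D$ belongs in the odd cells and $E$ in the even cells.

Interleave the two lists from the right. While $E$ is nonempty, use the tags to find the number $\ell\ge0$ of consecutive odd cells at the right end of the unfinished part of $A_K$. Exchange $E$ with the last $\ell$ entries of $D$, by reversing each of these two adjacent segments of fields and then their union. The last $\ell+1$ unfinished cells are now final, and their entries are dropped from $D$ and $E$. Once $E$ is empty, the rest of $D$ is already in place.

\topic{Case 3. $K$ has children and $r(K)>6b^2$}
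\begin{enumerate}
\item \emph{Choose.} Pack $A_K$ and keep $b$ counters in $2b$ of its free fields. Scan $T$ to compute $r(L)$ for every child $L$. Remember three children $X,Y,Z$ with the largest counts, with $r(X)$ the largest of all, and unpack $A_K$. Call the other children \emph{light}. Then
\begin{equation}\label{eq:room}
r(X)\ge r(K)/b>6b,\qquad r(L)\le\min\{r(Y),r(Z)\}\ \text{ for every light } L.
\end{equation}

\item \emph{Distribute.} Pack $A_X$, $A_Y$ and $A_Z$. In the free fields of $A_X$, keep the $b+1$ boundaries of the children's buckets and one pointer per child. Compute the boundaries by counting all positions of $T$ by child and taking prefix sums, offset by the start of $A_K$. Set each pointer to the start of its bucket. Now enumerate $Q_K$. Whenever $T[i]$ lies in a light child, advance that child's pointer until it is on an even cell, write $i$ there, and move the pointer one cell further.

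\item \emph{Sort.} The even cells of each light bucket $A_L$ now hold $Q_L$ in order. For each light $L$ in turn, copy this list into the free fields of $A_Y$ and radix sort it by $T[i]$. Use the free fields of $A_Z$ as the second array, and reuse the $b$ pointers as the counters. Copy the result back into the even cells of $A_L$.

\item \emph{Recurse.} Unpack $A_X$, $A_Y$ and $A_Z$. Then call $\Fill(X)$, $\Fill(Y)$ and $\Fill(Z)$.
\end{enumerate}

\begin{lemma}\label{lem:fill}
Let $A$ be ready and let $K\subseteq[0,b^d)$ be a range. Then $\Fill(K)$ makes every cell of $A_K$ final and changes no other cell. Apart from its recursive calls, it takes $O(n)$ time and $O(1)$ workspace.
\end{lemma}
\begin{proof}
\emph{Space.} All auxiliary arrays lie in free fields, so we only have to check that they fit in Case~3. Item~1 uses $2b\le r(K)$ fields. The boundaries and pointers are $2b+1$ integers in $[0,n]$, which take at most $6b$ fields. Each of the two arrays used to sort $Q_L$ takes $r(L)$ fields. By~\eqref{eq:room}, these fit in the free fields of $A_X$, $A_Y$ and $A_Z$, respectively.

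\emph{Correctness.} At most three disjoint intervals are packed at any time. During an enumeration of $Q$ we write only to free fields and to the fields of even cells outside the packed intervals, so the enumeration is not disturbed. All writes are inside $A_K$. In Cases~1 and~2, the even cells receive $Q_K$ stably sorted by $T[i]$ (in Case~1 all keys are equal), and the odd cells end with their original contents. So $A_K$ is final by Lemma~\ref{lem:stable}. In Case~3, the same lemma shows that all light buckets are final after item~3. After the unpacking in item~4 the array is ready. By induction on the height, each recursive call finishes its own bucket and changes nothing else, and in particular leaves the array ready for the next call.

\emph{Time.} We scan $T$, enumerate $Q$, pack and unpack a constant number of times, at cost $O(n)$. This covers Case~1. In Case~2, put $r=r(K)$. Insertion sort costs $O(r^2)$. The interleaving has $r$ rounds, each of cost $O(\ell+r)$, and the values of $\ell$ sum to at most $n$. The total is $O(n+r^2)=O(n+b^4)=O(n)$. In Case~3, the pointers move forward through disjoint buckets, so they take at most $n$ steps in all. By Lemma~\ref{lem:radix}, item~3 costs
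\[
\sum_{L\text{ light}}O\bigl(|A_L|+d\,(r(L)+b)\bigr)=O(dn+db^2)=O(n).\qedhere
\]
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make $A$ ready by Lemma~\ref{lem:ready}, and call $\Fill([0,b^d))$. The bucket of this range is the whole array, so $A=\SA$ at the end, by Lemma~\ref{lem:fill}. A call of height $t$ makes at most three calls, all of height $t-1$, and a call of height $0$ makes none. Hence there are fewer than $3^{d+1}=O(1)$ calls. Each takes $O(n)$ time and $O(1)$ words, so the total time is $O(n)$ and the total workspace, including the stack, is $O(1)$.
\end{proof}

\section{Conclusion}\label{sec:con}

We have reproved the main theorem of Li, Li and Huo~\cite{LLH} and extended it to alphabets of polynomial size. Pairs of residue classes give the odd entries and the parity bits, and a radix sort that postpones its three largest groups gives the even entries. Lemma~\ref{lem:ks} is used only as a black box, so any linear-time, linear-space suffix sorter yields an in-place one in this way. The price is a large constant factor, coming from the $v^2$ pairs of classes and the repeated scans in $\Fill$. We do not know whether this approach can be made competitive in practice.

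\appendix

\section{Suffix Sorting with Linear Workspace}\label{app:ks}

We recall the proof of Lemma~\ref{lem:ks} by K\"arkk\"ainen and Sanders~\cite{KS}. Let $S$ be a string of length $m$ over $[1,m]$, padded with zeros. If $m\le3$, sort its suffixes directly. Otherwise, take the classes and blocks of $S$ with $v=3$.

Radix sort the blocks at $C_1\cup C_2$ in base $m+1$, and form the reduced string $U$. It has length at most $2m/3$ and characters in $[1,|U|]$, so we can sort its suffixes recursively. By Lemma~\ref{lem:reduce}, this lists $C_1\cup C_2$ in suffix order. Let $\rho(i)\ge1$ be the rank of $i$ in this list, and put $\rho(i)=0$ for $i\ge m$. Radix sorting $C_0$ by the pairs $(S[i],\rho(i+1))$ lists $C_0$ in suffix order.

Merge the two lists into a new array. To compare $i\in C_0$ with $j\in C_1$, compare $(S[i],\rho(i+1))$ with $(S[j],\rho(j+1))$. To compare $i\in C_0$ with $j\in C_2$, compare $(S[i],S[i+1],\rho(i+2))$ with $(S[j],S[j+1],\rho(j+2))$. No argument of $\rho$ here is a multiple of $3$, so all these values are known. Outside the recursive call, the time and space are $O(m)$. The lengths decrease geometrically, so the totals are $O(m)$ as well.

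\end{document}
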